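\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bfseries A short proof of the dilation theorems for measurable Schur multipliers and Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duquet showed that self-adjoint unital positive measurable Schur multipliers, and self-adjoint unital completely positive Fourier multipliers on unimodular groups, dilate to trace preserving automorphisms. We give a short proof of both theorems and of their multivariable forms. The Schur case is one computation in a Fock space. The Fourier case follows by restricting the same dilation to the operators that commute with the group. A cut-off formula for the Plancherel trace replaces crossed products, dual weights and modular theory.
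\end{abstract}

\tableofcontents

\section{Introduction}

By Akcoglu's theorem \cite{AS}, the powers of a positive contraction of a classical $L^p$-space, $1<p<\infty$, are compressions of the powers of an invertible isometry of another $L^p$-space. Junge and Le Merdy \cite{JLM} showed that this fails on non-commutative $L^p$-spaces, even for completely positive maps. One therefore looks for classes of maps that can be dilated, preferably on the von Neumann algebra itself, so that all $p$ are treated together.

A \emph{tracial von Neumann algebra} is a von Neumann algebra with a normal semi-finite faithful (n.s.f.) trace. A normal unital trace preserving $*$-homomorphism $J:A\to\cM$ between two such algebras is injective and induces an isometry $J_1:L^1(A)\to L^1(\cM)$. The adjoint $\E=J_1^*:\cM\to A$ is the \emph{conditional expectation associated with $J$}.

\begin{definition}[\cite{D}]
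A map $T:A\to A$ is \emph{absolutely dilatable} if one can find $\cM$, $J$, $\E$ as above and a trace preserving $*$-automorphism $U$ of $\cM$ with
\[
T^k=\E U^kJ,\qquad k\geq 0.
\]
\end{definition}

For $1\leq p<\infty$, the maps $J$ and $\E$ induce contractions and $U$ induces an invertible isometry on the $L^p$-spaces \cite[Lemma 1.1]{JX}. Each theorem below thus gives an isometric dilation on $L^p$ for every such $p$.

Let $\Sigma$ be a $\sigma$-finite measure space. For $f\in L^2(\Sigma^2)$, let $S_f$ be the Hilbert--Schmidt operator on $L^2(\Sigma)$ with kernel $f$. For $\varphi\in L^\infty(\Sigma^2)$, put $M_\varphi(S_f)=S_{\varphi f}$. If $M_\varphi$ is bounded for the operator norm, it is called a \emph{Schur multiplier}. Its bidual is then a normal map on $B(L^2(\Sigma))$, also written $M_\varphi$. It is \emph{self-adjoint} if it is so on the Hilbert--Schmidt class, that is, if $\varphi$ is real-valued.

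\begin{theo}[\textbf{A}]
Every self-adjoint, unital, positive Schur multiplier on $B(L^2(\Sigma))$ is absolutely dilatable.
\end{theo}

Let $G$ be a unimodular locally compact group with left regular representation $\lambda$, and equip $VN(G)=\lambda(G)''$ with the Plancherel trace $\omega_G$. A \emph{Fourier multiplier} is a normal map $T_u$ on $VN(G)$ with $T_u(\lambda(g))=u(g)\lambda(g)$, where $u:G\to\C$ is bounded and continuous. It is \emph{self-adjoint} if $\omega_G(T_u(x)y^*)=\omega_G(xT_u(y)^*)$ for all $x,y\in VN(G)\cap L^1(VN(G))$.

\begin{theo}[\textbf{B}]
Every self-adjoint, unital, completely positive Fourier multiplier on $VN(G)$ is absolutely dilatable.
\end{theo}

Both statements hold for several multipliers at once.

\begin{theo}[\textbf{C}]
Let $T_1,\dots,T_n$ be Schur multipliers as in Theorem \textbf{A}, acting on $A=B(L^2(\Sigma))$. There are a tracial von Neumann algebra $\cM$, a normal unital trace preserving $*$-homomorphism $J:A\to\cM$ with associated conditional expectation $\E$, and commuting trace preserving $*$-automorphisms $U_1,\dots,U_n$ of $\cM$ such that
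\[
T_1^{k_1}\cdots T_n^{k_n}=\E U_1^{k_1}\cdots U_n^{k_n}J,\qquad k_1,\dots,k_n\geq 0.
\]
\end{theo}

\begin{theo}[\textbf{D}]
The conclusion of Theorem \textbf{C} holds for $A=VN(G)$ and Fourier multipliers $T_1,\dots,T_n$ as in Theorem \textbf{B}.
\end{theo}

These four theorems are due to Duquet \cite{D}. The discrete cases were obtained by Ricard \cite{Ric}, Arhancet \cite{Arh} and, in several variables, Ray \cite{Ray}. Absolutely dilatable Schur multipliers were later characterized by Duquet and Le Merdy \cite{DL1}, and bimodule maps by Chatzinikolaou, Todorov and Turowska \cite{CTT}. In \cite{DL2}, Theorem \textbf{B} is extended to non-unimodular groups by means of modular theory, and the authors note that their proof somewhat simplifies that of \cite{D} in the unimodular case. We do not treat that extension. Le Merdy and Zadeh \cite{LZ} pass from dilations of Schur multipliers to dilations of Fourier multipliers when $G$ is compact, or discrete and amenable.

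Our automorphism is the familiar one: Ricard's fermionic symmetry, combined with a shift in the manner of K\"ummerer \cite{Kum}, as in \cite{Arh,D}. The simplification lies in proving that it works, and rests on two points.

First, we implement the automorphism by a unitary and follow its action on the vacuum vector. Each step adds one factor to a wedge product, so all powers are computed by a diagonal determinant. This removes the spaces of $w^*$-measurable functions, the infinite tensor products and the Wick formula used in \cite{D}.

Second, and this is the main point, Fourier multipliers need no construction of their own. We restrict the dilation of the Schur multiplier with symbol $u(st^{-1})$ to the operators that commute with an action of $G$. On these operators a trace is given by $y\mapsto(\tr\otimes\tau)(pyp)$, where $p$ is multiplication by a cut-off function. Our automorphism fixes $p$, so it preserves this trace. We need neither dual weights, nor the Pedersen--Takesaki theorem, nor continuity of the action on the Fermion algebra.

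Cut-off traces come from $L^2$-index theory \cite{At,CM}; see also \cite[Section 3]{Wang}. The proof of their trace property is a mass transport argument, as in \cite[Section 5]{AL}. It is also classical that crossed products can be described as fixed point algebras \cite{VD}. We use none of these works as an input. Apart from basic von Neumann algebra theory, we rely only on the textbook facts recalled in Sections \ref{prelim} and \ref{fourierprop}.

\section{Preliminaries and Fermions}\label{prelim}

Inner products are linear in the first variable. Let $\cH$ be a real Hilbert space and let $\cF$ be the antisymmetric Fock space over its complexification, with vacuum $\Omega$ and inner product
\begin{equation}\label{det}
\langle v_1\wedge\dots\wedge v_k,\,v_1'\wedge\dots\wedge v_k'\rangle=\det[\langle v_i,v_j'\rangle].
\end{equation}
For $v\in\cH$, put $\omega(v)=l(v)+l(v)^*$, where $l(v)\zeta=v\wedge\zeta$. Let $N$ be the von Neumann algebra generated by the $\omega(v)$. We use the following standard facts \cite{BKS,PR}.

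\begin{itemize}
\item[(F1)] The map $\omega$ is $\R$-linear and $\omega(v)\omega(v')+\omega(v')\omega(v)=2\langle v,v'\rangle 1$. Hence $\omega$ is isometric, and $\omega(v)$ is a self-adjoint unitary when $\|v\|=1$.
\item[(F2)] If $v$ is orthogonal to $v_1,\dots,v_k$, then $\omega(v)(v_1\wedge\dots\wedge v_k)=v\wedge v_1\wedge\dots\wedge v_k$.
\item[(F3)] The formula $\tau(x)=\langle x\Omega,\Omega\rangle$ defines a faithful normal tracial state on $N$.
\item[(F4)] The orthogonal group of $\cH$ acts unitarily on $\cF$ by $F(O)\Omega=\Omega$ and $F(O)(v_1\wedge\dots\wedge v_k)=Ov_1\wedge\dots\wedge Ov_k$. Moreover $F(O)\omega(v)F(O)^*=\omega(Ov)$.
\end{itemize}

In this section and in Lemma \ref{dil}, $\Sigma$ is either a $\sigma$-finite measure space or the group $G$ with its Haar measure. A \emph{field} is a bounded function from $\Sigma$ to a Banach space which is strongly measurable in the first case and norm continuous in the second. Square integrable functions on $G$ vanish outside $\sigma$-compact sets, so no countability assumption on $G$ is needed.

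Consider the von Neumann algebra
\[
\cB=B(L^2(\Sigma))\,\overline{\otimes}\,N\quad\text{acting on}\quad L^2(\Sigma)\otimes\cF=L^2(\Sigma;\cF).
\]
A field with values in $B(\cF)$ acts pointwise on $L^2(\Sigma;\cF)$. If its values lie in $N$, it commutes with $1\otimes N'$ and so belongs to $\cB$. A field $\eta$ of unit vectors of $\cF$ defines an isometry
\[
V_\eta:L^2(\Sigma)\to L^2(\Sigma;\cF),\qquad (V_\eta h)(s)=h(s)\eta(s),\qquad (V_\eta^*\zeta)(s)=\langle\zeta(s),\eta(s)\rangle .
\]
For $x\in B(L^2(\Sigma))$ and $y\in\cB$, put
\[
J(x)=x\otimes1,\qquad \E(y)=V_\Omega^*\,y\,V_\Omega=(\mathrm{id}\otimes\tau)(y).
\]
Then $\E(J(a)yJ(b))=a\E(y)b$, and $\Phi=\tr\circ\,\E$ is the usual n.s.f. trace $\tr\otimes\tau$ on $\cB$ \cite[Proposition V.2.14]{T1}. If $a$ is a unitary on $L^2(\Sigma)$ and $O$ is orthogonal, then by (F4) conjugation by $R=a\otimes F(O)$ is an automorphism of $\cB$, and
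\begin{equation}\label{cov}
\E(RyR^*)=a\E(y)a^*,\qquad\text{hence}\qquad \Phi(RyR^*)=\Phi(y)\quad (y\in\cB_+).
\end{equation}

\begin{remark}\label{ce}
Let $(A,\tau_A)$ and $(\cM,\tau_\cM)$ be tracial von Neumann algebras, contained as unital von Neumann subalgebras in $B(L^2(\Sigma))$ and $\cB$ respectively. Suppose that $J(A)\subset\cM$, $\E(\cM)\subset A$ and $\tau_\cM=\tau_A\circ\E$ on $\cM_+$. Then $J:A\to\cM$ preserves the traces, and
\[
\tau_\cM(yJ(x))=\tau_A(\E(y)x),\qquad y\in\cM,\ x\in A\cap L^1(A).
\]
So $\E|_\cM$ is the conditional expectation associated with $J|_A$. This applies in particular to $A=B(L^2(\Sigma))$ and $\cM=\cB$.
\end{remark}

\section{Properties of measurable Schur multipliers}

We need only one property, a Gram representation of the symbol by unit vectors. It is known \cite[Section 3]{D}. We prove it directly, by adapting the diagonalization used for matrices in \cite[Remark 2.7]{HM}.

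\begin{lemma}\label{gramS}
Let $M_\varphi$ be as in Theorem \textbf{A}. There is a field $\xi$ of unit vectors of the real space $\ell^2$ such that $\varphi(s,t)=\langle\xi(t),\xi(s)\rangle$ a.e. on $\Sigma^2$.
\end{lemma}

\begin{proof}
Let $x\geq0$ have finite rank, and let $(q_i)$ be a net of finite rank projections increasing to $1$. Self-adjointness gives $\tr(M_\varphi(x)q_i)=\tr(xM_\varphi(q_i))$. Since $M_\varphi$ is positive, normal and unital, we obtain in the limit
\begin{equation}\label{tp}
\tr(M_\varphi(x))=\tr(x).
\end{equation}

Choose a strictly positive $b\in L^2(\Sigma)$. The operator $X=M_\varphi(S_{b\otimes b})$ is positive, Hilbert--Schmidt, and has a real kernel. The spectral theorem in the real space $L^2_\R(\Sigma)$ provides a sequence $(a_m)$ of orthogonal real functions, possibly zero, with
\begin{equation}\label{mercer}
\varphi(s,t)b(s)b(t)=\sum_m a_m(s)a_m(t)\quad\text{in }L^2(\Sigma^2).
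\end{equation}
For every measurable $D\subset\Sigma$ we have $\chi_DX\chi_D=M_\varphi(S_{\chi_Db\otimes\chi_Db})$. Taking traces and using \eqref{tp}, we get $\int_D\sum_ma_m^2=\int_Db^2$. Thus $\sum_ma_m^2=b^2$ a.e. By Cauchy--Schwarz, \eqref{mercer} then also holds pointwise a.e. Take $\xi(s)=(a_m(s)/b(s))_m$, redefined on a null set so as to be a unit vector everywhere.
\end{proof}

\section{Dilation of Schur multipliers}\label{schur}

Let $\xi$ be a field of unit vectors of a real Hilbert space $H$. We apply Section \ref{prelim} with $\cH=\ell^2(\Z;H)$. Let $\xi^m(s)\in\cH$ be the copy of $\xi(s)$ in position $m$, and let $\sigma$ be the shift of $\cH$, so that $\sigma\xi^m(s)=\xi^{m+1}(s)$. Define a field of unitaries $W$ and a map $U$ by
\[
W(s)=F(\sigma)\,\omega(\xi^0(s)),\qquad U(y)=W^*yW\quad(y\in\cB).
\]

\begin{lemma}\label{dil}
The map $U$ is a $\Phi$-preserving $*$-automorphism of $\cB$. For every $k\geq0$ there is a field $\eta$ of unit vectors of $\cF$ such that
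\[
\E U^kJ(x)=V_\eta^*(x\otimes1)V_\eta\qquad\text{and}\qquad\langle\eta(t),\eta(s)\rangle=\langle\xi(t),\xi(s)\rangle^k
\]
for all $x\in B(L^2(\Sigma))$ and $s,t\in\Sigma$.
\end{lemma}

\begin{proof}
The operator $W$ is the product of $1\otimes F(\sigma)$ and of the unitary $s\mapsto\omega(\xi^0(s))$ of $\cB$. Conjugation by either factor preserves $\cB$ and $\Phi$, by \eqref{cov} and the trace property.

Put $\eta(s)=W(s)^k\Omega$. Then $W^kV_\Omega=V_\eta$, which gives the first identity. By (F2) and induction on $k$,
\[
\eta(s)=\xi^1(s)\wedge\dots\wedge\xi^k(s).
\]
Indeed, $\omega(\xi^0(s))$ puts $\xi^0(s)$ in front of this product, and $F(\sigma)$ then raises every index by one. Vectors in different positions are orthogonal. The matrix in \eqref{det} is therefore $\langle\xi(t),\xi(s)\rangle$ times the identity, which gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \textbf{A}]
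Take $\xi$ from Lemma \ref{gramS}. For any field $\eta$ of unit vectors, $f\in L^2(\Sigma^2)$ and $h\in L^2(\Sigma)$,
\begin{equation}\label{kerS}
\bigl[V_\eta^*(S_f\otimes1)V_\eta h\bigr](s)=\int_\Sigma\langle\eta(t),\eta(s)\rangle f(s,t)h(t)\,dt.
\end{equation}
Lemma \ref{dil} thus gives $\E U^kJ(S_f)=S_{\varphi^kf}=M_\varphi^k(S_f)$. By normality, $\E U^kJ=M_\varphi^k$ on $B(L^2(\Sigma))$. By Remark \ref{ce}, this is an absolute dilation.
\end{proof}

\section{Dilation of Fourier multipliers}

From now on $G$ is unimodular, and we take $\Sigma=G$ whenever Fourier multipliers are considered.

\subsection{Properties of Fourier multipliers}\label{fourierprop}

We recall two classical facts \cite[Section VII.3]{T2}. First, $VN(G)=\rho(G)'$, where $[\rho(g)h](s)=h(sg)$. Second, the n.s.f. trace $\omega_G$ is defined as follows. If $x\in VN(G)$ and some $a\in L^2(G)$ satisfies $xh=a*h$ for all $h\in C_c(G)$, we write $x=\lambda(a)$, and then $\omega_G(x^*x)=\|a\|_2^2$. If there is no such $a$, then $\omega_G(x^*x)=\infty$.

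Fix a net $(q_i)$ of projections of $VN(G)$ of finite trace, increasing to $1$. Fix also a real function $c\in C_c(G)$ with $\int_Gc^2=1$, regarded as a multiplication operator on $L^2(G)$.

\begin{lemma}\label{cut}
For every $x\in VN(G)$ we have $\omega_G(x^*x)=\tr(c\,x^*x\,c)$.
\end{lemma}

\begin{proof}
If $x=\lambda(a)$, then $xc$ has kernel $a(st^{-1})c(t)$, whose norm in $L^2(G^2)$ is $\|a\|_2$. This proves the formula when $\omega_G(x^*x)<\infty$. In general $\omega_G(x^*q_ix)=\omega_G(q_ixx^*q_i)<\infty$, so the formula holds for $q_ix$. Pass to the limit by normality.
\end{proof}

The next lemma is the standard GNS construction.

\begin{lemma}\label{gramF}
Let $T_u$ be as in Theorem \textbf{B}. There are a real Hilbert space $H$, an orthogonal representation $\pi$ of $G$ on $H$ and a field $\xi:G\to H$ of unit vectors such that
\[
\langle\xi(t),\xi(s)\rangle=u(st^{-1}),\qquad \pi_g\,\xi(sg)=\xi(s),\qquad s,t,g\in G.
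\]
\end{lemma}

\begin{proof}
Since $T_u$ is unital, $u(e)=1$. Let $h=h_1*h_2$ with $h_1,h_2\in C_c(G)$. Then $\lambda(h)\in L^1(VN(G))$ and $T_u(\lambda(h))=\lambda(uh)$, so self-adjointness gives $\int u|h|^2=\int\overline u|h|^2$. Any non-empty open set supports a non-zero such $h$, so the continuous function $u$ is real.

Given $s_1,\dots,s_m\in G$, apply $T_u$ to the entries of the positive matrix $[\lambda(s_i)\lambda(s_j)^*]$ and conjugate by the diagonal unitary with entries $\lambda(s_i)^*$. This shows that $[u(s_is_j^{-1})]\geq0$. Hence there is a real Hilbert space $H$, densely spanned by unit vectors $\xi(s)$ with the required inner products. The map $\xi$ is continuous because $\|\xi(s)-\xi(t)\|^2=2-2u(st^{-1})$. The inner products are invariant under right translation, so $\pi_g\xi(s)=\xi(sg^{-1})$ defines an orthogonal representation.
\end{proof}

\subsection{Proof of Theorem B}

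The following proposition concerns the algebra $\cB$ of Section \ref{prelim} for an arbitrary real Hilbert space $\cH$.

\begin{prop}\label{fix}
Let $\pi$ be an orthogonal representation of $G$ on $\cH$, and put
\[
R_g=\rho(g)\otimes F(\pi_g),\qquad \cM=\{y\in\cB:\ yR_g=R_gy\text{ for all }g\in G\}.
\]
\begin{enumerate}
\item We have $J(VN(G))\subset\cM$ and $\E(\cM)\subset VN(G)$, and $\tau_\cM=\omega_G\circ\E$ is an n.s.f. trace on $\cM$.
\item Let $W$ be a field of unitaries commuting with every $R_g$, such that $U(y)=W^*yW$ defines a $\Phi$-preserving automorphism of $\cB$. Then $U$ restricts to a $\tau_\cM$-preserving automorphism of $\cM$.
\end{enumerate}
\end{prop}

\begin{proof}
The two inclusions follow from $VN(G)=\rho(G)'$ and \eqref{cov}. So $\tau_\cM$ is a normal weight on $\cM$. It is faithful because $\omega_G$ and $\E$ are. Put $p=J(c)\in\cB$. By Lemma \ref{cut},
\begin{equation}\label{key}
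\tau_\cM(y)=\tr(c\,\E(y)\,c)=\Phi(pyp),\qquad y\in\cM_+.
\end{equation}

We prove the trace property. For $z\in\cB$, write $\|z\|_2^2=\Phi(z^*z)\in[0,\infty]$. The operator $p_g=R_gpR_g^*$ is multiplication by $s\mapsto c(sg)$, and we claim that
\begin{equation}\label{unity}
\int_G\|p_gz\|_2^2\,dg=\|z\|_2^2,\qquad z\in\cB.
\end{equation}
Since $\int_Gc(sg)^2dg=1$ for all $s$, Fubini's theorem gives $\int_G\|p_g\zeta\|^2dg=\|\zeta\|^2$ for $\zeta\in L^2(G;\cF)$, with a continuous integrand. Now sum over the vectors $\zeta=z(h\otimes\Omega)$, where $h$ runs through an orthonormal basis of $L^2(G)$. The sum of the integrands is lower semicontinuous. If $\|z\|_2<\infty$, only countably many terms are non-zero and monotone convergence applies. Otherwise the finite partial sums show that both sides are infinite. This proves \eqref{unity}.

Let $y\in\cM$. Conjugating by $R_g^*$ and then taking adjoints, we get
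\[
\|p_g\,y\,p\|_2=\|p\,y\,p_{g^{-1}}\|_2=\|p_{g^{-1}}\,y^*p\|_2 .
\]
Haar measure is invariant under inversion, so \eqref{key} and \eqref{unity} yield
\[
\tau_\cM(y^*y)=\|yp\|_2^2=\int_G\|p_g\,y\,p\|_2^2\,dg=\int_G\|p_{g^{-1}}\,y^*p\|_2^2\,dg=\|y^*p\|_2^2=\tau_\cM(yy^*).
\]
Thus $\tau_\cM$ is a trace. It is semi-finite because the projections $J(q_i)$ have finite trace and increase to $1$. This proves (1).

In (2), both $U$ and $U^{-1}$ preserve $\cM$, since $W$ commutes with the $R_g$. Being a field, $W$ also commutes with $p$. Hence by \eqref{key},
\[
\tau_\cM(U(y))=\Phi\bigl(U(pyp)\bigr)=\Phi(pyp)=\tau_\cM(y),\qquad y\in\cM_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textbf{B}]
Take $H,\pi,\xi$ from Lemma \ref{gramF}, and form $\cH,\sigma,W,U$ as in Section \ref{schur}. Let $\pi$ act coordinatewise on $\cH=\ell^2(\Z;H)$, so that it commutes with $\sigma$. By (F4), the operator $R_gWR_g^*$ is the field
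\begin{equation}\label{inv}
s\longmapsto F(\sigma)\,\omega\bigl(\pi_g\xi^0(sg)\bigr)=W(s).
\end{equation}
By Proposition \ref{fix}, $U$ restricts to a trace preserving automorphism of $\cM$. By Remark \ref{ce}, $J:VN(G)\to\cM$ preserves the traces and $\E|_\cM$ is the associated conditional expectation.

Finally, for any field $\eta$ of unit vectors and $h\in L^2(G)$,
\begin{equation}\label{kerF}
\bigl[V_\eta^*(\lambda(g)\otimes1)V_\eta h\bigr](s)=\langle\eta(g^{-1}s),\eta(s)\rangle\,h(g^{-1}s).
\end{equation}
As $\langle\xi(g^{-1}s),\xi(s)\rangle=u(g)$, Lemma \ref{dil} gives $\E U^kJ(\lambda(g))=u(g)^k\lambda(g)$. By normality, $\E U^kJ=T_u^k$ on $VN(G)$.
\end{proof}

\section{Multi-variable dilations}

For $1\leq j\leq n$, let $\xi_j:\Sigma\to H_j$ be the field attached to $T_j$ by Lemma \ref{gramS} or Lemma \ref{gramF}. We use a single Fock space, over $\cH=\bigoplus_j\ell^2(\Z;H_j)$. Let $\xi_j^m(s)$ be the copy of $\xi_j(s)$ in position $m$ of the $j$-th summand. Let $\sigma_j$ shift the $j$-th summand and fix the others. Put
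\[
W_j(s)=F(\sigma_j)\,\omega(\xi_j^0(s)),\qquad U_j(y)=W_j^*yW_j .
\]
As in Lemma \ref{dil}, each $U_j$ is a $\Phi$-preserving automorphism of $\cB$. For $i\neq j$, the unitary $F(\sigma_i)$ commutes with $F(\sigma_j)$ and with $\omega(\xi_j^0(s))$ by (F4), while $\omega(\xi_i^0(s))$ and $\omega(\xi_j^0(s))$ anticommute by (F1). Therefore $W_iW_j=-W_jW_i$, and $U_iU_j=U_jU_i$.

Fix $k_1,\dots,k_n\geq0$ and put $\eta(s)=W_n(s)^{k_n}\cdots W_1(s)^{k_1}\Omega$. The operator $F(\sigma_j)$ does not move factors from the other summands. So the induction of Lemma \ref{dil} shows that $\eta(s)$ is the wedge product of the vectors $\xi_j^m(s)$, $1\leq j\leq n$, $1\leq m\leq k_j$, in an order that does not depend on $s$. The matrix in \eqref{det} is again diagonal, and hence
\begin{equation}\label{multi}
\E U_1^{k_1}\cdots U_n^{k_n}J(x)=V_\eta^*(x\otimes1)V_\eta,\qquad
\langle\eta(t),\eta(s)\rangle=\prod_{j=1}^n\langle\xi_j(t),\xi_j(s)\rangle^{k_j}.
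\end{equation}

\begin{proof}[Proof of Theorem \textbf{C}]
Take $\cM=\cB$. By \eqref{multi} and \eqref{kerS}, the required identity holds on every $S_f$, hence everywhere by normality. Remark \ref{ce} identifies $\E$.
\end{proof}

\begin{proof}[Proof of Theorem \textbf{D}]
Let $G$ act on the $j$-th summand of $\cH$ coordinatewise, through the representation that Lemma \ref{gramF} attaches to $T_j$. Let $\cM$ be the resulting algebra of Proposition \ref{fix}. As in \eqref{inv}, each $W_j$ commutes with the $R_g$. The $U_j$ therefore restrict to commuting trace preserving automorphisms of $\cM$. By \eqref{multi} and \eqref{kerF}, the required identity holds on every $\lambda(g)$, hence on $VN(G)$ by normality. Remark \ref{ce} identifies $\E$.
\end{proof}

\end{document}
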